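# A short proof of the lower bound on the crossing number of a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cone $CG$ of a graph $G$ is the join of $G$ with a single vertex. Alfaro, Arroyo, Derňár and Mohar showed that $cr(G)\ge k$ implies $cr(CG)\ge k+\sqrt{k/2}$. We give a short, self-contained proof that uses one redrawing operation and a greedy coloring. It allows multiple edges and gives the stronger bound $cr(CG)\ge k+\sqrt{2k/3}$.

## 1 Introduction

Albertson conjectured that $K_n$ has the least crossing number among all graphs of chromatic number $n$ (see [1], and the recent preprint [4] for a proof). A natural way to raise the chromatic number of a graph $G$ by one is to form its *cone* $CG$, in which a new vertex, the *apex*, is joined by one edge to every vertex of $G$. Richter asked whether $cr(G)\ge cr(K_n)$ forces $cr(CG)\ge cr(K_{n+1})$. Alfaro, Arroyo, Derňár and Mohar [2] found a counterexample for $n=6$, and went on to study the following question. As in their paper, graphs may have multiple edges but have no loops.

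**Problem 1.** Determine $f(k)$, the minimum of $cr(CG)$ over all graphs $G$ with $cr(G)\ge k$.

The main theorem of [2] is that $f(k)\ge k+\sqrt{k/2}$. We prove it with a better constant.

**Theorem 2.** *If $cr(G)\ge k$, then $cr(CG)\ge k+\sqrt{2k/3}$.*

The examples in [2] give $f(3m^2)\le 3m^2+3m$ for every $m\ge1$, so the order $\sqrt k$ cannot be improved.

The proof in [2] cuts the edges of $G$ where they cross edges at the apex, obtaining a 1-page drawing of an auxiliary graph. It distributes the pieces over two pages using Edwards' max-cut bound, and then counts the crossings created when the pieces are rejoined. The count relies on deleting a vertex $v$ and letting the apex take its role. That step needs further justification when $v$ is incident with multiple edges, since $CG-v$ need not contain a copy of $G$. (Our comparisons refer to the arXiv version of [2].)

We keep two ideas from [2]: rerouting along the edges at the apex, and measuring the cost by the *depth* of a vertex. Drawing edges alongside paths of a given drawing is itself a classical device [3]. The difference is that we reroute only whole edges and never move a vertex. No auxiliary graph or max-cut theorem is needed, and multiple edges require no separate treatment. The remaining ingredients, greedy coloring and an observation about minimal families of intervals, are folklore.

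Section 2 describes the redrawing operation, and Section 3 deduces Theorem 2.

## 2 Redrawings through the apex

Fix an optimal drawing $\widehat D$ of $CG$, with apex $a$, and let $D$ be its restriction to $G$. As in any optimal drawing, no edge crosses itself, edges with a common end do not cross, and two edges cross at most once.

The *depth* $h(v)$ of a vertex $v$ of $G$ is the number of crossings on the edge $av$. Put
$$
s=\sum_{v\in V(G)}h(v),\qquad r=cr(D)-cr(G),\qquad d=cr(CG)-cr(G),
$$
where $cr(D)$ is the number of crossings in $D$. Then $r,s\ge0$. Since $\widehat D$ has $cr(D)+s$ crossings, we have
$$
d=r+s.
$$

Let $X$ be the set of edges of $G$ that cross an edge at $a$, and let $Y=E(G)\setminus X$. Note that $|X|\le s$. Let $c$ be the number of crossings in which both edges belong to $Y$.

The order in which the edges $av$ leave $a$ defines a cyclic order on $V(G)$. Two edges of $G$ *alternate* if their four ends are distinct and the ends of one separate the ends of the other in this order. The first lemma says that $Y$ behaves like a set of chords of a circle.

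**Lemma 3.** *Two edges of $Y$ cross if and only if they alternate.*

*Proof.* Edges with a common end do neither, so let $uv,xy\in Y$ have four distinct ends. The edges $au$, $uv$, $va$ form a simple closed curve $\gamma$, which $ax$ and $ay$ meet only at $a$. Hence $x$ and $y$ lie on opposite sides of $\gamma$ exactly when $uv$ and $xy$ alternate. The edge $xy$ crosses neither $au$ nor $av$, and it crosses $uv$ at most once. Thus it crosses $uv$ exactly when $x$ and $y$ lie on opposite sides of $\gamma$. ∎

For $Z\subseteq Y$, let $\partial(Z)$ be the number of crossings between an edge of $Z$ and an edge of $Y\setminus Z$. Write $\deg_Z(v)$ for the number of edges of $Z$ at $v$, and let
$$
h(Z)=\sum_{uv\in Z}\bigl(h(u)+h(v)\bigr)=\sum_{v\in V(G)}h(v)\deg_Z(v).
$$

**Lemma 4.** *The following hold:*

(a) $cr(G)\le c+\binom s2$;

(b) $\partial(Z)\le r+h(Z)$ *for every* $Z\subseteq Y$.

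*Proof.* Given any set $Z\subseteq E(G)$, we modify $D$ by redrawing each edge $uv\in Z$ alongside the path $uav$. To be precise, take a small disk around $a$, disjoint from $D$, whose boundary meets each edge $av$ in a single point $v'$. Erase each $uv\in Z$ and draw it as the chord $u'v'$ of this disk, with parallel edges side by side. Then extend the chords ending at each $v'$ along $av$ to $v$, in a narrow bundle without internal crossings. In the resulting drawing of $G$:

- two edges of $Z$ cross once if they alternate, and otherwise do not cross;
- an edge $uv\in Z$ crosses edges outside $Z$ only where these crossed $au$ or $av$, so at most $h(u)+h(v)$ times.

For (a), take $Z=X$. The edges outside $X$ cross no edge at $a$, so the new drawing has at most $c+\binom{|X|}2\le c+\binom s2$ crossings.

For (b), take $Z\subseteq Y$. By Lemma 3, the number of crossings within $Z$ is unchanged. The number of crossings between $Z$ and the other edges was at least $\partial(Z)$, and is now at most $h(Z)$. Therefore $cr(G)\le cr(D)-\partial(Z)+h(Z)$, which is (b). ∎

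## 3 Lower bound on the crossing number of the cone

In view of Lemma 4(a), it remains to bound $c$. We show that $c\le d^2$ by applying Lemma 4(b) to suitable sets $Z$.

*Proof of Theorem 2.* Let $W$ be the set of edges of $Y$ that cross another edge of $Y$.

**Claim.** *Each vertex $v$ is incident with at most $2d$ edges of $W$.*

*Proof.* Choose an inclusion-minimal set $Z\subseteq Y$ such that every edge of $W$ at $v$ crosses some edge of $Z$. Edges at $v$ do not cross each other, so $Z$ contains no edge at $v$. Hence $\deg_W(v)\le\partial(Z)$.

Number the vertices of $G$ as $0,1,2,\dots$ in their cyclic order, starting with $v=0$. Regard each edge $ij\in Z$, with $i<j$, as the open interval $(i,j)$. By Lemma 3, this edge crosses an edge $vw\in W$ exactly when $w\in(i,j)$. By minimality, the interval of one edge of $Z$ is never contained in the interval of another. In particular, no two of them have the same left end or the same right end. So every vertex is incident with at most two edges of $Z$, and $h(Z)\le 2s$. Lemma 4(b) now gives
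$$
\deg_W(v)\le\partial(Z)\le r+2s\le 2d. \qquad ∎
$$

It follows from the Claim that $h(W)=\sum_v h(v)\deg_W(v)\le 2ds$.

Applied to a single edge, Lemma 4(b) shows that each edge of $Y$ crosses at most $r+s=d$ edges of $Y$. We can therefore color $W$ greedily with $d+1$ colors so that crossing edges receive different colors. Let $Z_0,\dots,Z_d$ be the color classes. Each of the $c$ crossings is counted in $\partial(Z_i)$ for exactly two values of $i$. Applying Lemma 4(b) to each class, we obtain
$$
2c=\sum_{i=0}^{d}\partial(Z_i)\le (d+1)r+h(W)\le 2dr+2ds=2d^2.
$$
Here $(d+1)r\le 2dr$ because either $r=0$ or $d\ge r\ge1$.

Finally, Lemma 4(a) gives
$$
cr(G)\le d^2+\binom s2\le\frac32\,d^2 .
$$
Thus $d\ge\sqrt{2\,cr(G)/3}$, and $cr(CG)=cr(G)+d\ge k+\sqrt{2k/3}$. ∎

### Summary

The proof applies one operation to four kinds of edge sets: the edges that cross an edge at the apex, a minimal set crossing the edges of $W$ at a given vertex, a single edge, and a color class. Together with the examples of [2], Theorem 2 places $(f(k)-k)/\sqrt k$ between $\sqrt{2/3}$ and $\sqrt3$ when $k=3m^2$. We do not determine the best constant. The argument also makes no use of the absence of multiple edges, so it does not address the conjecture in [2] that the least increase for simple graphs has order $k^{3/4}$.
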